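\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}^b}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CMF}{\mathcal{MF}}
\newcommand{\TX}{\widetilde{X}}
\newcommand{\TY}{\widetilde{Y}}
\newcommand{\Qu}{\mathsf{Q}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CEnd}{\mathcal{E}\mathit{nd}}

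\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Derived categories and the double projection]{Derived categories of Fano threefolds\\ and the double projection from a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kuznetsov's theorem relating the derived categories of Fano threefolds of index $1$ and degree $4d+2$ to those of Fano threefolds of index $2$ and degree $d$, for $d=3,4,5$. All three cases come from one exceptional collection of four vector bundles, carried along the double projection from a line.
\end{abstract}

\maketitle

\section{Introduction}

A Fano threefold of Picard number $1$ has a natural exceptional pair of vector bundles if its index is $2$, or if its index is $1$ and its genus is even and at least $6$. The orthogonal of this pair is the nontrivial component of the derived category. Kuznetsov \cite{K7} conjectured that the components of threefolds of index $2$ and degree $d$ match those of threefolds of index $1$ and degree $4d+2$, and proved this for $d=3,4,5$. For $d\le2$ the conjecture is false, see \cite{Z,BP,KS}.

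The proof in \cite{K7} assembles five theorems. For $d=5$ these are the full exceptional collections of \cite{K1,K2} and \cite{O1}. For $d=4$ they are the theorem of Bondal and Orlov on intersections of two quadrics \cite{BO} and the description of linear sections of the $\mathsf{G}_2$-Grassmannian by homological projective duality \cite{K4}. For $d=3$ one needs either the analysis of the kernel of a four-dimensional flop \cite{K3} or homological projective duality for $\Gr(2,6)$ \cite{K5}. As far as we know, this is still the proof in use, cf.\ \cite[\S1.1]{KS}.

We replace all of these by one construction. Blow up a line on the threefold of index $1$. The exceptional pair becomes a collection of four vector bundles whose sum is tilting for the flop in Iskovskikh's double projection, so the collection passes through the flop unchanged. On the other side there is a contraction onto the quintic del Pezzo threefold, the quadric, or the plane, and three of the four bundles are pullbacks of standard ones. It remains to identify the fourth. This takes one exact sequence for $d=4,5$, and the adjugate of a skew $4\times4$ matrix for $d=3$.

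Beyond the formalism of mutations, the only facts about derived categories that we quote are the blowup formula, the standard collections on $\PP^2$, $\PP^3$ and the quadric, and Van den Bergh's tilting theorem. The five theorems above are not used, and neither are Mukai's models in degrees $18$ and $22$. No generality assumption is made on the threefolds.

The closest earlier work concerns $1$-nodal Fano threefolds. In \cite{KS} a rank $2$ bundle obtained by mutations on a blowup is descended to the anticanonical model, as ours will be. In \cite{K8} rank $2$ bundles on conic bundles are used to compare some nodal threefolds of degree $14$ with a cubic blown up in a line, and our case $d=3$ is a counterpart of this for smooth threefolds. We claim no novelty on the side of index $2$, where we include short proofs of results of \cite{O1,BO,BMMS} for completeness.

\section{Geometry of Fano threefolds}

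The base field $\kk$ is algebraically closed of characteristic zero. Geometric facts proved over $\mathbb{C}$ are transferred to $\kk$ by the Lefschetz principle. Our reference for the classification is \cite{IP}.

Throughout, $d\in\{3,4,5\}$, and $X$, $Y$ are smooth Fano threefolds with Picard group $\ZZ H$ such that
$$
K_X=-H,\quad H^3=4d+2,\qquad\qquad K_Y=-2H,\quad H^3=d.
$$
In both cases $H$ is very ample, and the degree of any surface is divisible by $H^3$. In particular, $X$ and $Y$ contain no planes or quadric surfaces. We write $K$ for the canonical class of the threefold under discussion, and usually omit pullbacks from the notation.

\begin{theorem}[\cite{M,BKM}]\label{mukai}
There is a unique rank $2$ bundle $\CE$ on $X$ such that $c_1(\CE)=-H$, $H^\bullet(\CE)=0$, $\Ext^\bullet(\CE,\CE)=\kk$, and $\CE^*$ is globally generated with $H^\bullet(\CE^*)=\kk^{d+3}$.
\end{theorem}

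Here and below, a graded space written as $\kk^n$ sits in degree $0$. We put $W=H^0(\CE^*)^*$.

\begin{theorem}[{\cite{Is}, \cite[Ch.~4]{IP}}]\label{link}
The threefold $X\subset\PP^{2d+3}$ is an intersection of quadrics and contains a line. Let $\TX$ be the blowup of any line $L\subset X$, with exceptional divisor $E$. There is a diagram
$$
\xymatrix@R=1.2em{
&\TX\ar[dl]\ar[dr]_\pi\ar@{-->}[rr]&&X^+\ar[dl]^{\pi^+}\ar[dr]^f\\
X&&\bar X&&P
}
$$
where $\pi$ is a small contraction onto the anticanonical model, $\pi^+$ is its flop, and $X^+$ is smooth and projective. The class $h=H-2E$ is the pullback of the hyperplane class of $P$, and
\begin{itemize}
\item for $d=5$, $f$ is the blowup of a smooth rational quintic curve $\Gamma$ on the quintic del Pezzo threefold $P\subset\PP^6$;
\item for $d=4$, $f$ is the blowup of a smooth curve $\Gamma$ of genus $2$ and degree $7$ on a smooth quadric $P\subset\PP^4$;
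\item for $d=3$, $f$ is a conic bundle over $P=\PP^2$ with discriminant of degree $5$.
\end{itemize}
\end{theorem}

We fix $L$ from now on. We denote by $X^\circ$ the common open subset of $\TX$ and $X^+$ obtained by removing the curves contracted by $\pi$ and $\pi^+$. Both canonical classes are pulled back from $\bar X$, so $R\pi_*\CO=R\pi^+_*\CO=\CO$ by Grauert--Riemenschneider vanishing.

The anticanonical map of $\TX$ is the restriction of the $\PP^2$-bundle given by projecting $\PP^{2d+3}$ from $L$. A quadric through $X$ cuts on each of these planes the line $L$ and a residual linear equation. Hence \emph{each scheme-theoretic fiber of $\pi$ is either a point or maps isomorphically onto a line in $X$.}

Now we turn to index $2$. For $d=5$ the threefold $Y$ is unique, so $Y\cong P$, and it is covered by lines. For $d=4$ it is an intersection of two quadrics. Let $C(Y)$ be the double cover of their pencil branched at its six singular members. Diagonal pencils show that every curve of genus $2$ arises in this way.

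\begin{theorem}\label{genus2}
Let $d=4$.

{\rm(i) (\cite[Ch.~6]{GH})} The projection from a general line $\ell\subset Y$ identifies the blowup of $Y$ in $\ell$ with the blowup of $\PP^3$ in a curve isomorphic to $C(Y)$.

{\rm(ii) (\cite[\S2]{KPZ})} Every smooth nondegenerate curve of genus $2$ and degree $7$ in $\PP^4$ lies on a smooth quadric, and is the curve $\Gamma$ of Theorem~\ref{link} for some pair $(X,L)$.
\end{theorem}

For $d=3$ we have $\dim W=6$. A five-dimensional subspace $A\subset\Lambda^2W^*$ defines
$$
X_A=\Gr(2,W)\cap\PP(A^\perp),\qquad Y_A=\{\Pf=0\}\subset\PP(A).
$$

\begin{theorem}\label{pfaff}
Let $d=3$.

{\rm(i) (Gushel, Mukai; see \cite{M,BKM2})} Every $X$ is of the form $X_A$, with $\CE$ the tautological bundle.

{\rm(ii) (\cite[\S8]{Be})} Every smooth cubic threefold is of the form $Y_A$.
\end{theorem}

As observed in \cite{K3}, $X_A$ is a smooth threefold if and only if $Y_A$ is. Indeed, the intersection $X_A$ fails to be transverse at $U$ exactly when $U\subset\Ker a$ for some $0\ne a\in A$. On the other hand, $a$ is a singular point of $Y_A$ exactly when such a $U\in X_A$ exists. For $a$ of rank $4$ this holds because the differential of $\Pf$ at $a$ is $b\mapsto b|_{\Ker a}$. For $a$ of rank $2$ the differential vanishes, and $X_A$ meets the fourfold $\Gr(2,\Ker a)$, on which it is given by four equations.

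\section{Derived categories and the double projection}

The nontrivial components of $\D(X)$ and $\D(Y)$ are the right orthogonals
$$
\CA_X=\langle\CE,\CO_X\rangle^\perp,\qquad\CB_Y=\langle\CO_Y,\CO_Y(H)\rangle^\perp.
$$
Let $\CMF^i_n$ be the moduli space of Fano threefolds of Picard number $1$, index $i$ and degree $n$. We shall prove the main theorem of \cite{K7} in the following form.

\begin{theorem}\label{main}
For $d=3,4,5$ there is a correspondence $Z_d\subset\CMF^2_d\times\CMF^1_{4d+2}$, surjective onto both factors, such that $\CA_X\cong\CB_Y$ for every $(Y,X)\in Z_d$.
\end{theorem}

This section contains the part of the proof common to all $d$, which ends with Proposition~\ref{key}. The proof is completed in Corollaries~\ref{c5}, \ref{c4} and~\ref{c3}.

We use the following standard facts \cite{B,BK}. The left and right orthogonals of an exceptional collection are equivalent. Up to equivalence, they are unchanged by mutations, by twisting with a line bundle, and by the {\sf rotation}
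$$
(F_1,\dots,F_n)\longmapsto(F_n(K),F_1,\dots,F_{n-1}).
$$
If $\widetilde T$ is the blowup of a smooth threefold $T$ in a smooth curve $C$, with exceptional divisor $D$, then $\D(\widetilde T)=\langle\D(T),\D(C)\rangle$ by \cite{O2}. Here $N\in\D(C)$ is embedded as the pushforward of its pullback to $D$, which we denote by $N_D$.

\begin{lemma}\label{line}
Let $T$ be $X$ or $Y$, and let $(F,\CO_T)$ be an exceptional pair of bundles such that $F$ restricts to a line $\ell\subset T$ as $\CO(-1)\oplus\CO^{r-1}$. On the blowup of $\ell$, with exceptional divisor $E$, let $F'$ be the kernel of the resulting surjection $F\to\CO_E(-H)$. Then
$$
\big(\CO(K+E),\ F'(E),\ F(E),\ \CO\big)
$$
is an exceptional collection whose orthogonal is equivalent to $\langle F,\CO_T\rangle^\perp$.
\end{lemma}

\begin{proof}
By the blowup formula, $(F,\CO,\CO_E(-H),\CO_E)$ is exceptional and has the required orthogonal. Computing on $\ell$, we find
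$$
\Ext^\bullet(\CO,\CO_E(-H))=0,\qquad\Ext^\bullet(F,\CO_E(-H))=\Ext^\bullet(\CO,\CO_E)=\kk.
$$
So we may swap the two middle terms and then mutate the first and the last pair. This gives $(F',F,\CO(-E),\CO)$. Now twist by $\CO(E)$ and rotate.
\end{proof}

\begin{theorem}[{\cite[Propositions 3.2.7 and 3.3.1]{VdB}}]\label{tilt}
Let $p\colon T\to B$ be a projective morphism of varieties with fibers of dimension at most $1$ and $Rp_*\CO=\CO$. Let $\CM$ be a $p$-globally generated bundle such that $R^1p_*\CM^*=0$, $\det\CM$ is $p$-ample, and $\CO_T$ is a direct summand of $\CM$. Then for $\CT=\CM$ and for $\CT=\CM^*$ the functor
$$
Rp_*(\CT^*\otimes-)\colon\D(T)\to\D(B,p_*\CEnd\CT)
$$
is an equivalence with the bounded derived category of coherent right $p_*\CEnd\CT$-modules.
\end{theorem}

\begin{remark}\label{descent}
For such $p$ the functor $R^1p_*$ is right exact and commutes with base change. So $R^1p_*F=0$ if $F$ has no $H^1$ on the fibers. Moreover, a bundle $F$ which is trivial on all scheme-theoretic fibers is the pullback of a bundle on $B$. Indeed, near a point $b\in B$ the sheaf $\mathfrak m_bF$ is a quotient of some $F^{\oplus n}$, so $R^1p_*(\mathfrak m_bF)=0$, and a trivialization on the fiber extends to a neighborhood.
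\end{remark}

Since $\CE^*$ is globally generated, $\CE|_L\cong\CO(-1)\oplus\CO$. Thus Lemma~\ref{line} presents $\CA_X$ as the orthogonal of the exceptional collection
\begin{equation}\label{coll}
(\CO(-h),\ \CV,\ \CS,\ \CO),\qquad\CV=\CE'(E),\quad\CS=\CE(E),
\end{equation}
on $\TX$. We have $c_1(\CS)=-h$ and $c_1(\CV)=K$, so $\CV^*\cong\CV(-K)=\CE'(H)$. This gives exact sequences
\begin{equation}\label{seqs}
0\to\CV^*\to\CE^*\to\CO_E\to0,\qquad0\to\CS^*\to\CV^*\to\CO_E(H)\to0.
\end{equation}
The restriction $W^*\to H^0(\CE^*|_L)=\kk^3$ is onto, because two sections cannot generate $\CO\oplus\CO(1)$. Hence there are subspaces $W_1\subset W_3\subset W$ of dimensions $1$ and $3$ such that
\begin{equation}\label{coh}
H^\bullet(\CV^*)=W_1^\perp=\kk^{d+2},\qquad H^\bullet(\CS^*)=W_3^\perp=\kk^d.
\end{equation}

The next two lemmas show that $\CS$ comes from $P$ and that $\CV$ comes from $\bar X$. The first uses the dimension count of Castelnuovo and de Franchis. The second is an argument on a K3 surface in the manner of Mukai and Lazarsfeld.

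\begin{lemma}\label{lemS}
The variety $P$ is the transverse linear section of $\Gr(2,W/W_3)$ given by a space $A'$ of skew forms containing no form of rank $2$. If $\CU$ is the tautological bundle on $P$, then $\CS\cong f^*\CU$ over $X^\circ$. Moreover, $\CV^*$ is generated over $X^\circ$ by $W_1^\perp$.
\end{lemma}

\begin{proof}
Let $A'$ be the kernel of the wedge product
$$
\lambda\colon\Lambda^2H^0(\CS^*)\to H^0(\CO(h))=H^0(P,\CO(1))=\kk^{2d-3}.
$$
Two independent sections of $\CE^*$ with zero wedge product would lie in a subsheaf $\CO_X(mH)\subset\CE^*$ with $m\ge1$, contradicting $H^0(\CE)=0$. So $A'$ meets the cone of decomposable forms only at $0$. This cone has dimension $2d-3$, hence $\lambda$ is surjective.

As $|h|$ has no base points on $X^\circ$, the space $W_3^\perp$ generates $\CS^*$ there, and the resulting map to the Grassmannian is $f$. Therefore $P\subset\Gr(2,W/W_3)\cap\PP(A'^\perp)$. This intersection is transverse: otherwise some nonzero $a\in A'$ would have a kernel of dimension at least $2$, hence rank $2$, as $d\le5$. For $d=3,4,5$ we have $\dim A'=0,1,3$, so the intersection is smooth and connected of dimension $2,3,3$, and equals $P$. The last claim follows from the second sequence in \eqref{seqs}, which is exact on global sections by \eqref{coh}.
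\end{proof}

\begin{lemma}\label{lemV}
The bundle $\CV$ is the pullback of a bundle on $\bar X$.
\end{lemma}

\begin{proof}
The cokernel of $W_1^\perp\otimes\CO_X\to\CE^*$ is generated by one section, so it is the structure sheaf of a subscheme $L'\supset L$. It suffices to show that $L'=L$ away from a finite subset of $X$. Indeed, by \eqref{seqs} the bundle $\CV^*$ is then globally generated away from the preimage of this set, in particular at the general point of each one-dimensional fiber of $\pi$. Having degree $0$ on this fiber, it is trivial there, and Remark~\ref{descent} applies.

Suppose the contrary. We may assume $\kk=\mathbb{C}$. A very general hyperplane section $\Sigma\subset X$ is a K3 surface with $\Pic\Sigma=\ZZ H$, by the Noether--Lefschetz theorem \cite{Mo}. It contains a subscheme $\zeta\subset L'$ of length $2$. Theorem~\ref{mukai} and Serre duality give
$$
H^\bullet(\CE^*_\Sigma)=W^*,\qquad H^0(\CE_\Sigma)=0,\qquad\chi(\CE_\Sigma,\CE_\Sigma)=2.
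$$
The composition $W^*\to H^0(\CE^*|_\zeta)\twoheadrightarrow H^0(\CO_\zeta)$ kills the hyperplane $W_1^\perp$, so the first arrow is not onto. Thus $H^1(\CE^*_\Sigma\otimes I_\zeta)\ne0$, and by duality there is a nonsplit extension on $\Sigma$
$$
0\to\CE_\Sigma\to G\to I_\zeta\to0.
$$

We claim that $G$ is stable. Since it has rank $3$ and $c_1=-H$, a destabilizing subsheaf $G'$ would have $c_1\ge0$. Every nonzero subsheaf of $\CE_\Sigma$ has $c_1\le-H$, so $G'$ would embed in $I_\zeta$ with finite colength. The extension splits over $G'$, and $\Ext^1(I_\zeta/G',\CE_\Sigma)=0$, so the extension itself would split. This proves the claim.

A stable sheaf on a K3 surface has $\chi(G,G)\le2$. But
$$
\chi(G,G)=\chi(\CE_\Sigma,\CE_\Sigma)+2\chi(\CE_\Sigma,I_\zeta)+\chi(I_\zeta,I_\zeta)=2+2(d-1)-2=2d-2,
$$
which contradicts $d\ge3$.
\end{proof}

We keep the letter $\CV$ for the pullback to $X^+$ of this bundle on $\bar X$.

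\begin{proposition}\label{key}
There is an equivalence $\D(\TX)\cong\D(X^+)$ taking \eqref{coll} termwise to
\begin{equation}\label{collplus}
(\CO(-h),\ \CV,\ \CU,\ \CO).
\end{equation}
In particular, \eqref{collplus} is an exceptional collection on $X^+$, and its orthogonal is equivalent to $\CA_X$.
\end{proposition}

\begin{proof}
Let $\CT$ and $\CT_+$ be the direct sums of the bundles in \eqref{coll} and in \eqref{collplus}. They agree on $X^\circ$, whose complements have codimension $2$. Hence
$$
\pi_*\CT^*\cong\pi^+_*\CT_+^*,\qquad\pi_*\CEnd\CT\cong\pi^+_*\CEnd\CT_+,
$$
and the second isomorphism matches the idempotents of the four summands. So it is enough to check that Theorem~\ref{tilt} applies to $\CM=\CT$ and to $\CM=\CT_+^*$.

Since $\CO(-h)=\CO(H+2K)$ and $\CS=\CE^*(K)$, the bundle $\CT$ is $\pi$-globally generated. It restricts to each one-dimensional fiber as $\CO(1)^2\oplus\CO^4$. Thus $\det\CT$ is $\pi$-ample and $R^1\pi_*\CT=R^1\pi_*\CT^*=0$.

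The bundle $\CT_+^*$ is $\pi^+$-globally generated, because $\CO(h)$ and $\CU^*$ are globally generated. Its determinant $2h-K$ is $\pi^+$-ample, because $-h$ is $\pi$-ample. Global generation also gives $R^1\pi^+_*\CT_+^*=0$, so $R\pi^+_*\CT_+^*\cong R\pi_*\CT^*$. Both morphisms are crepant, so Grothendieck duality turns this into $R\pi^+_*\CT_+\cong R\pi_*\CT$. Hence $R^1\pi^+_*\CT_+=0$.
\end{proof}

\section{The three cases}

We first describe $\CV$ when $f$ is the blowup of a curve $\Gamma$. Let $D$ be its exceptional divisor, so that $K=D-(7-d)h$.

\begin{lemma}\label{elem}
Let $d=4$ or $d=5$. On $X^+$ there are mutually dual exact sequences
\begin{gather}
0\to\CO(-h)\oplus\CO((d-6)h)\to\CV\to N^{-1}_D(D)\to0,\label{el1}\\
0\to\CV^*\to\CO(h)\oplus\CO((6-d)h)\to N_D\to0,\label{el2}
\end{gather}
where $N$ is a line bundle on $\Gamma$, of degree $14$ if $d=4$ and of degree $6$ if $d=5$.
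\end{lemma}

\begin{proof}
A fiber of $D\to\Gamma$ has $K$-degree $-1$, so it meets $X^\circ$. By Lemma~\ref{lemS} the bundle $\CV^*$ is generically globally generated on it, hence $\CV$ restricts to it as $\CO\oplus\CO(-1)$. The fiberwise projections to $\CO(-1)$ give a surjection $\CV\to N_D^{-1}(D)$ for some line bundle $N$ on $\Gamma$. Its kernel restricts to each fiber as an extension of $\CO$ by $\CO$. By Remark~\ref{descent} it has the form $f^*G(-h)$ for a rank $2$ bundle $G$ on $P$. We have $c_1(G)=(d-5)h$ and $Rf_*\CV=G(-1)$, whence
$$
H^\bullet(G(-1))=\Ext^\bullet(\CO,\CV)=0,\qquad H^\bullet(G)=\Ext^\bullet(\CO(-h),\CV).
$$

By Proposition~\ref{key} the last space can be computed on $\TX$. There $\CV(h)\cong\CV^*(-E)$, and \eqref{seqs} gives
$$
0\to\CV(h)\to\CS^*\to\CO_E(-E)\to0.
$$
The cohomology of $\CO_E(-E)$ is that of the conormal bundle of $L$. This bundle has degree $1$ and its twist by $\CO(1)$ is globally generated, so the cohomology is $\kk^3$. Therefore $\chi(G)=d-3$ and $h^0(G)\ge d-3>0$. On the other hand, Riemann--Roch gives
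$$
\chi(G)=\chi(\CO_P\oplus\CO_P(d-5))-\tfrac12c_2(G)\cdot(c_1(G)-K_P)=d-3-c_2(G)\cdot h.
$$
So $c_2(G)\cdot h=0$. A nonzero section of $G$ does not vanish on a divisor, since $H^0(G(-1))=0$, and hence it vanishes nowhere. Thus $G$ is an extension of $\CO(d-5)$ by $\CO$, which splits as $H^1(\CO_P(5-d))=0$. This proves \eqref{el1} and \eqref{el2}.

Finally, $\chi(\CV^*)=d+2$ by \eqref{coh} and Lemma~\ref{lemV}. So \eqref{el2} gives $\chi(N)=5+14-6=13$ for $d=4$ and $\chi(N)=7+7-7=7$ for $d=5$.
\end{proof}

\subsection{The case $d=5$}

Let $\Qu_3$ be the Kronecker quiver with three arrows. An exceptional pair $(F_1,F_2)$ with $\Ext^\bullet(F_1,F_2)=\kk^3$ generates a category equivalent to $\D(\Qu_3)$, see \cite{B}. We identify $Y$ with $P\subset\Gr(2,5)$, and begin by reproving Orlov's theorem with the usual covering argument.

\begin{lemma}[\cite{O1}]\label{orlov}
We have $\D(Y)=\langle\CO(-1),\CU,\CO,\CU^*\rangle$ and $\CB_Y\cong\D(\Qu_3)$.
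\end{lemma}

\begin{proof}
By Bott's theorem the collection $\CU,\CO,\CU(1),\CO(1),\dots,\CU(4),\CO(4)$ on $\Gr(2,5)$ is exceptional, and the only cohomology of the bundles $\CU^*\otimes\CU^\perp(-j)=\Omega^1(1-j)$, $0\le j\le3$, is $H^1(\Omega^1)=\kk$. The Koszul resolution of $\CO_Y$ then shows that $(\CU,\CO,\CU^*,\CO(1))$ is exceptional on $Y$, and that $\Ext^\bullet_Y(\CU,\CU^\perp)=\kk^3$. The collection in the statement is the rotation of this one. Let $\CC$ be the category it generates. Note that $\CC$ contains $\CU^\perp$, the left mutation of $\CU^*$ through $\CO$.

Let $\ell=\{U\mid v\in U\subset V_3\}$ be a line on $Y$. The map $A'\to V_3^\perp$, $a\mapsto a(v,-)$, goes from $\kk^3$ to $\kk^2$. So some nonzero $a\in A'$ kills $v$, and $\Ker a=\kk v$ by Lemma~\ref{lemS}. The degeneracy scheme of $a\colon\CU\to\CU^\perp$ is $Y\cap\{U\mid v\in U\}$. This is a linear space, hence equals $\ell$. We obtain the Hilbert--Burch resolution
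$$
0\to\CU\to\CU^\perp\to\CO\to\CO_\ell\to0,
$$
so $\CO_\ell\in\CC$ for every line.

Next take a nonzero section of $\CU^*$ vanishing on $\ell$. Its zero scheme $C$ is a linear section of the quadric $\Gr(2,4)$, hence a conic, as $Y$ contains no surfaces of degree at most $2$. The Koszul complex gives $\CO_C\in\CC$. If $\ell'$ is the residual line, the sequence $0\to\CO_\ell(-1)\to\CO_C\to\CO_{\ell'}\to0$ gives $\CO_\ell(-1)\in\CC$.

Thus an object of ${}^\perp\CC$ restricts to zero on every line. Since lines cover $Y$, it is zero, and $\CC=\D(Y)$. Rotating back and mutating, we get $\CB_Y=\langle\CU,\CU^\perp\rangle\cong\D(\Qu_3)$.
\end{proof}

\begin{proposition}
If $d=5$, then $\CA_X\cong\D(\Qu_3)$.
\end{proposition}

\begin{proof}
Write $\CO_\Gamma(n)$ for the line bundle of degree $n$ on $\Gamma\cong\PP^1$. By Lemma~\ref{orlov} and the blowup formula,
$$
\D(X^+)=\langle\CO(-h),\CU,\CO,\CU^*,\CO_\Gamma(3)_D,\CO_\Gamma(4)_D\rangle.
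$$
Rotation moves the last object to the front and turns it into $\CO_\Gamma(-6)_D(D)=N_D^{-1}(D)$. By \eqref{el1}, the first four objects then generate the same subcategory as \eqref{collplus}. Hence
$$
\CA_X\cong\langle\CU^*,\CO_\Gamma(3)_D\rangle,\qquad\Ext^\bullet(\CU^*,\CO_\Gamma(3)_D)=H^\bullet(\Gamma,\CU\otimes\CO_\Gamma(3)).
$$
We have $\CU|_\Gamma\cong\CO_\Gamma(-a)\oplus\CO_\Gamma(-b)$ with $a,b\ge0$ and $a+b=5$. A trivial summand would put $\Gamma$ into a linear space $P\cap\{U\mid v\in U\}$, which is at most a line. So $a,b\le4$, and the cohomology is $\kk^{(4-a)+(4-b)}=\kk^3$.
\end{proof}

\begin{corollary}\label{c5}
Theorem~\ref{main} holds for $d=5$, with $Z_5=\CMF^2_5\times\CMF^1_{22}$.
\end{corollary}

\subsection{The case $d=4$}

Here and in the next case we also blow up a line $\ell\subset Y$. Let $g\colon\TY\to\PP^{d-1}$ be the resulting resolution of the projection from $\ell$. On $\TY$ we write $E$ for the exceptional divisor and $h=H-E$ for the pullback of the hyperplane class, so that $K=-H-h$. Lemma~\ref{line} with $F=\CO(-H)$ presents $\CB_Y$ as the orthogonal of the exceptional collection
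\begin{equation}\label{collY}
(\CO(-2h),\ \CO(-H),\ \CO(-h),\ \CO).
\end{equation}

\begin{proposition}
If $d=4$, then $\CA_X\cong\D(\Gamma)$ and $\CB_Y\cong\D(C(Y))$.
\end{proposition}

\begin{proof}
The surjection in \eqref{el2} comes from a surjection $\CO(h)|_\Gamma\oplus\CO(2h)|_\Gamma\to N$, where the three line bundles have degrees $7$, $14$ and $14$. The first component is not onto, so the second is nonzero, hence an isomorphism. Therefore $\CV^*\to\CO(h)$ is surjective with kernel $\CO(2h-D)$. Dually, we have
$$
0\to\CO(-h)\to\CV\to\CO(h+K)\to0.
$$
So \eqref{collplus} generates the same subcategory as $(\CO(h+K),\CO(-h),\CU,\CO)$. This is the rotation of $(\CO(-h),\CU,\CO,\CO(h))$. Since $\CU$ is the spinor bundle, the latter is the pullback of Kapranov's full collection on the quadric $P$ \cite{Ka}. By the blowup formula, $\CA_X\cong\D(\Gamma)$.

Now choose $\ell$ as in Theorem~\ref{genus2}(i), and let $D'$ be the exceptional divisor of $g$. Then $H=-K-h=3h-D'$, so
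$$
\Ext^\bullet(\CO(-2h),\CO(-H))=H^\bullet(\TY,\CO(D'-h))=H^\bullet(\PP^3,\CO(-1))=0.
$$
Swap the first two terms of \eqref{collY}. As $-H=h+K$, the result is the rotation of $(\CO(-2h),\CO(-h),\CO,\CO(h))$, the pullback of a full collection on $\PP^3$. Hence $\CB_Y\cong\D(C(Y))$.
\end{proof}

Let $Z_4$ consist of the pairs $(Y,X)$ with $C(Y)\cong\Gamma$. The Jacobians of these curves are the intermediate Jacobians of $Y$ and $X$ \cite[Ch.~8]{IP}. By the Torelli theorem, $\Gamma$ is independent of $L$, and $Z_4$ is the closed locus where the two period maps agree. Every curve of genus $2$ is some $C(Y)$. It is also some $\Gamma$: embed it in $\PP^5$ by a line bundle of degree $7$, project from a general point, and apply Theorem~\ref{genus2}(ii). So $Z_4$ surjects onto both factors.

\begin{corollary}\label{c4}
Theorem~\ref{main} holds for $d=4$.
\end{corollary}

\subsection{The case $d=3$}

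Let $X=X_A$ and $Y=Y_A$, and let $w$ span $W_1$. The map $A\to W_3^\perp$, $a\mapsto a(w,-)$, is onto, since otherwise the $U\in X$ containing $w$ would fill at least a plane. Its kernel defines a line $\ell\subset Y$, and the projection from $\ell$ takes values in $\PP(W_3^\perp)=\Gr(2,W/W_3)=P$. As $Y$ contains no planes, we get two conic bundles over the same base,
$$
f\colon X^+\to P,\qquad g\colon\TY\to P.
$$
Define bundles $\CF$ and $\CW$ on $P$ by their fibers at $\xi\in\PP(W_3^\perp)$:
$$
\CF_\xi=\{a\in A\mid a(w,-)\in\kk\xi\},\qquad\CW_\xi=\Ker\xi/W_1.
$$
Then $\CF\cong\CO^2\oplus\CO(-1)$, and $\PP(\CF)$ is the blowup of $\PP(A)$ in $\ell$, with tautological subbundle $\CO(-H)$. The bundle $\CW$ has rank $4$ and determinant $\CO(-1)$.

Each $a\in\CF_\xi$ induces a skew form $\bar a$ on $\CW_\xi$. If $a(w,-)=t\xi$, then expansion along $w$ gives $\Pf(a)=t\Pf(\bar a)$ in suitable bases. Since $t$ is the equation of the exceptional divisor, $\TY\subset\PP(\CF)$ is the zero locus of the quadratic form
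$$
q\colon\CF\to\CO(1),\qquad q(a)=\Pf(\bar a).
$$
In particular, the discriminant of $g$ has degree $5$, like that of $f$. Let
$$
\CC_0=\CO\oplus(\Lambda^2\CF)(-1),\qquad\CC_1=\CF\oplus(\Lambda^3\CF)(-1)
$$
be the even and odd parts of the Clifford algebra of $q$, as in \cite{K6}. Then $\deg\CC_0=-5$, and the general fiber of $\CC_0$ is the algebra of $2\times2$ matrices.

The following lemma will be applied to both conic bundles. The bundle $V$ in it turns out to be an abstract spinor bundle in the sense of \cite{K8}, and the tilting step of the proof is also found there.

\begin{lemma}\label{conic}
Let $p\colon T\to P$ be $f$ or $g$. Let $V$ be a rank $2$ bundle on $T$ with a left action of $\CC_0$. Assume that $c_1(V)\in K+\ZZ h$ and that $Rp_*V\in\langle\CO_P(m)\rangle$ for some $m$. Then $\langle V,p^*\D(P)\rangle^\perp$ is equivalent to the orthogonal $\CC_0^\perp\subset\D(P,\CC_0)$.
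\end{lemma}

\begin{proof}
On a general fiber $V$ has degree $-2$ and is a module over $2\times2$ matrices, so it is $\CO_{\PP^1}(-1)^2$. Thus $Rp_*V$ vanishes generically. Being a sum of shifts of a line bundle, it vanishes.

Locally over $P$ we have $V^*(K)\cong V$. So $V^*$ is $0$-regular with respect to the relatively very ample class $-K$, and hence $p$-globally generated. It follows that $R^1p_*\CEnd V=0$, and that Theorem~\ref{tilt} applies to $\CM=V^*\oplus\CO$. Since $p_*V=0$, the algebra $p_*\CEnd(V\oplus\CO)$ is triangular, with $\CR=p_*\CEnd V$ and $\CO$ on the diagonal. The equivalence given by $V\oplus\CO$ therefore restricts to
$$
(p^*\D(P))^\perp=\Ker Rp_*\cong\D(P,\CR),\qquad V\mapsto\CR.
$$

It remains to show that the action map $\CC_0\to\CR$ is an isomorphism. It is injective, as $\CC_0$ is generically simple, and $\CR$ is torsion free of rank $4$. Twisting $V$, we may assume that $c_1(V)$ is the relative canonical class $\kappa=K+3h$. Since $Rp_*\CO=\CO$, the Grothendieck--Riemann--Roch theorem gives
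$$
c_1(Rp_*F)=p_*\big(\ch_2(F)-\tfrac12c_1(F)\kappa\big).
$$
For $F=V$ this says that $p_*c_2(V)=0$. For $F=\CEnd V$ it then gives $c_1(\CR)=p_*(\kappa^2-4c_2(V))=p_*(\kappa^2)$. For a conic bundle $-p_*(\kappa^2)$ is the class of the discriminant, so $\deg\CR=-5=\deg\CC_0$. Thus $\CR/\CC_0$ has finite length. As $\CC_0$ is locally free on a surface, $\Ext^1(\CR/\CC_0,\CC_0)=0$. So $\CR/\CC_0$ is a direct summand of the torsion free sheaf $\CR$, and is zero.
\end{proof}

\begin{proposition}
If $X=X_A$ and $Y=Y_A$, then $\CA_X\cong\CC_0^\perp\cong\CB_Y$.
\end{proposition}

\begin{proof}
The bundles $\CO(-1)$, $\CU\cong\Omega^1(1)$, $\CO$ form a full exceptional collection on $P$. So Proposition~\ref{key} gives
$$
\CA_X\cong\langle\CV,f^*\D(P)\rangle^\perp,\qquad Rf_*\CV\in\langle\CU,\CO\rangle^\perp=\langle\CO(-1)\rangle.
$$
To apply Lemma~\ref{conic} we need an action of $\CC_0$ on $\CV$. It suffices to define it over $X^\circ$, whose complement has codimension $2$. There $\CV$ is a subbundle of $(W/W_1)\otimes\CO$ by Lemma~\ref{lemS}. At a general point $U\in X$ its fiber is $(U+W_1)/W_1$, and $f(U)$ is the point $\xi$ with $\Ker\xi=U+W_3$. Hence $\CV$ lies in $f^*\CW$ and is isotropic for all the forms $\bar a$, $a\in f^*\CF$.

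A skew form $b$ on a four-dimensional space has a Pfaffian adjugate $b^\natural$, linear in $b$, such that $b^\natural b$ and $bb^\natural$ are multiplications by $\Pf(b)$. So $a_1a_2\mapsto\bar a_1^\natural\bar a_2$ is an action of $\CC_0$ on $\CW$. Up to sign, the adjugate exchanges complementary Pl\"ucker coordinates. Thus, if a plane $V$ is isotropic for $b$, then $b(V)\subset V^\perp$ and $b^\natural(V^\perp)\subset V$. The action therefore preserves $\CV$, and $\CA_X\cong\CC_0^\perp$.

On $\TY$ we use the spinor bundle of \cite{K6}, cf.\ \cite{BMMS}. Let $\CV_Y\subset g^*\CC_1$ be the left $\CC_0$-submodule generated by $\CO(-H)\subset g^*\CF$. Choose a local frame $x,y,a$ of $g^*\CF$ with $a$ generating $\CO(-H)$. Then $1,xy,xa,ya$ is a frame of $g^*\CC_0$, and $x,y,a,xya$ is a frame of $g^*\CC_1$. Since $a^2=q(a)=0$, the module $\CV_Y$ is the subbundle with frame $a,xya$. As $\CC_1/\CF\cong\CO(-2)$, we get
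$$
0\to\CO(-H)\to\CV_Y\to\CO(-2h)\to0.
$$
So $c_1(\CV_Y)=K-h$, and comparison with \eqref{collY} gives
$$
\CB_Y\cong\langle\CV_Y,g^*\D(P)\rangle^\perp,\qquad Rg_*\CV_Y\in\langle\CO(-1),\CO\rangle^\perp=\langle\CO(-2)\rangle.
$$
By Lemma~\ref{conic}, $\CB_Y\cong\CC_0^\perp$.
\end{proof}

Let $Z_3$ consist of the pairs $(Y_A,X_A)$ of smooth threefolds. It surjects onto both factors by Theorem~\ref{pfaff} and the observation following it.

\begin{corollary}\label{c3}
Theorem~\ref{main} holds for $d=3$.
\end{corollary}

\begin{remark}
The correspondences $Z_3$ and $Z_5$ are by definition those of \cite{K7}. So is $Z_4$: the curve attached to $X$ in \cite{K4,K7} has derived category $\CA_X$, and a curve of genus $2$ is determined by its derived category, so it is isomorphic to $\Gamma$.
\end{remark}

\end{document}
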